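\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}

\title{Limits of augmentations that are not sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct families of augmentations of knot contact homology whose limits at $U=1$ are not realized by simple sheaves along the knot conormal. This disproves Ng's conjecture that the three-variable augmentation polynomial specializes to the two-variable one, even up to repeated factors and factors in $\mu$ alone. The construction rests on connected sum and cabling formulas which hold for every value of $U$.
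\end{abstract}

\maketitle

\section{Introduction}

The knot contact homology of a knot $K$ is the Legendrian contact homology of its conormal torus \cite{EENS, Ng2}. Its coefficients are Laurent polynomials in three variables $\lambda,\mu,U$. The values of these variables under complex augmentations form the augmentation variety $\cV_K\subset(\bbC^*)^3$, whose equation is the augmentation polynomial $\Aug_K(\lambda,\mu,U)$. The slice of $\cV_K$ at $U=1$ has an equation of its own, the two-variable polynomial $\Aug_K(\lambda,\mu)$.

This slice has a topological meaning. Cornwell showed that its points with $\mu\neq1$ come from KCH representations of the knot group \cite{Co2}. Gao identified all augmentations at $U=1$ with simple sheaves microsupported along the conormal, up to local systems \cite{Ga}. Ng conjectured \cite[Conjecture 5.7]{Ng2} that
\begin{equation}\label{conj}
\Aug_K(\lambda,\mu,1)=\Aug_K(\lambda,\mu).
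\end{equation}
Thus the augmentation curves for $U\neq1$ should degenerate to the curve of simple sheaves. Our first result says that they can degenerate to more than that.

Let $T$ be the right-handed trefoil and $4_1$ the figure-eight knot. For odd integers $q$ and $s$, let $K_q$ be the $(2,q)$-cable of $T\#T\#T$, and let $K_{q,s}$ be the $(2,s)$-cable of $K_q$. Define polynomials $P_j$ by $P_j(\eta+\eta^{-1})=\eta^j+\eta^{-j}$.

\begin{thm}[Theorem \ref{main}]\label{intro1}
The conjecture \eqref{conj} is false. In each row of the table, the listed polynomials divide $\Aug_K(\lambda,\mu,1)$ and do not divide $\Aug_K(\lambda,\mu)$.
\smallskip
\begin{center}
\begin{tabular}{| r | l |}
\hline
\rule{0pt}{2.5ex} knot $K$ & factors \\
\hline
\rule{0pt}{2.5ex} $K_q$ & $\mu+1$ \\
$K_{q,s}$ & $\lambda+1$ \\
$K_{q,s}\#(\#^N4_1)$ & $\lambda+\lambda^{-1}+P_j(\mu^2-\mu-2-\mu^{-1}+\mu^{-2})$, \ $1\le j\le N$ \\[0.05cm]
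\hline
\end{tabular}
\end{center}
\smallskip
In the first row $q<0$ or $q>36$. In the other rows $q>100$ and $s>20q$.
\end{thm}

The two sides of \eqref{conj} have different zero sets, so the conjecture cannot be repaired by ignoring multiplicities. By the second row it cannot be repaired by ignoring factors in $\mu$ alone. By the third row there can be arbitrarily many extra components, and they can have positive genus. On each extra component, only finitely many points come from simple sheaves.

To find these components we need augmentations with $U\ne1$, where the sheaf description does not apply. They are supplied by our second result.

\begin{thm}[Theorems \ref{sum} and \ref{cable}]\label{intro2}
(1) If $(\lambda_r,\mu,U)\in\cV_{C_r}$ for $r=1,2$, and $\mu\neq1,U$, then
$$\Big(\lambda_1\lambda_2\,\frac{1-\mu}{U-\mu},\ \mu,\ U\Big)\in\cV_{C_1\#C_2}.$$

(2) Let $K$ be the $(2,q)$-cable of $C$, where $q=2g+1$. Suppose $(\lambda_1,\mu_1,U)$ and $(\lambda_2,\mu_2,U)$ are distinct points of $\cV_C$ with $\lambda_1^2\mu_1^q=\lambda_2^2\mu_2^q=c$. Then $(\lambda,\mu,U)\in\cV_K$, where
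$$\mu=-\frac{c}{\lambda_1\lambda_2(\mu_1\mu_2)^g},\qquad \lambda=c\,\mu^{-2q}U^g.$$
\end{thm}

These formulas have several predecessors. At $U=1$ the first one is due to Ng \cite{Ng1}. Also at $U=1$, Cornwell and Hemminger built augmentations of maximal rank for satellites with a braid pattern \cite{CH}, and Ni and Zhang gave a cabling formula for the $A$-polynomial \cite{NZ}. When $C$ is the unknot, the second formula is the two-strand case of the description of augmentation curves of torus knots, for which see Hock and Shadrin \cite{HS}. The principle that augmentations of a satellite come from higher rank representations of the companion is familiar for Legendrian knots \cite{LR}. Finally, Aganagic and Vafa proposed a relation between $\Aug_K(\lambda,\mu,U)$ and colored HOMFLY-PT polynomials \cite{AV, AENV}. The correction factor in (1) is the one suggested by that relation, but we make no use of it.

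The correction factor is the source of the counterexamples. It equals $1$ on the slice $U=1$, yet it has no limit at $\mu=U=1$. For $T\#T\#T$, this produces distinct points of the augmentation variety which collide on the line $\mu=1$ as $U\to1$. The cabling formula applies to these points as long as they are distinct, and it sends them towards the line $\mu=-1$. Knot group representations show that almost no point of this line carries an augmentation. A second cabling converts the vertical line into a horizontal one, and connected sums convert that into other curves.

Two questions remain open. All our examples are satellite knots, and we do not know whether there is a hyperbolic one. We also do not decide whether $\Aug_K(\lambda,\mu)$ always divides $\Aug_K(\lambda,\mu,1)$.

\smallskip
The paper has three further sections. Section \ref{Sec:Groups} works at $U=1$ and restricts the KCH representations of $K_q$ and $K_{q,s}$. Section \ref{Sec:Augs} works with arbitrary $U$. It rewrites the augmentation equations in terms of bases, proves Theorem \ref{intro2}, and treats the figure-eight knot. Section \ref{Sec:Limit} takes the limit $U\to1$ and proves Theorem \ref{intro1}.

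\begin{notation}
The following conventions are used in all sections.
\begin{itemize}
\item Knots are oriented, and $\pi_K$ is the knot group of $K$. Vector spaces are complex and finite dimensional.
\item $C_0=T\#T\#T$, and $T$ is the $(2,3)$-cable of the unknot.
\item $\rho=\rho(\mu,U)=(U-\mu)/(1-\mu)$.
\item $\Delta(\mu)=\mu^2-\mu-2-\mu^{-1}+\mu^{-2}$.
\end{itemize}
\end{notation}

\section{Knot groups and KCH representations}\label{Sec:Groups}

\subsection{KCH representations}

Let $\ell,m\in\pi_K$ be a commuting longitude and meridian, and let $V$ be a representation of $\pi_K$. Both elements preserve the subspace $I=\im(m-1)$. We call the list $(L_i,M_i)$ of their joint eigenvalues on $I$, with multiplicities, the \textit{spectrum} of $V$. Since $m$ is trivial on $V/I$, its determinants on $V$ and on $I$ agree.

A \textit{KCH representation} is one whose spectrum is a single pair $(\lambda,\mu)$ with $\mu\neq1$. We recall the definition of $\cV_K$ in Section \ref{Sec:Frames}. For now we only need the following description.

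\begin{thm}[{Ng \cite{Ng2}, Cornwell \cite[Theorem 1.2]{Co2}}]\label{KCH}
Let $\mu\ne1$. Then $(\lambda,\mu,1)\in\cV_K$ if and only if $(\lambda,\mu)$ is the spectrum of a KCH representation of $\pi_K$.
\end{thm}

Under the correspondence of \cite{Ga}, the simple sheaf attached to such a point is the pushforward of the KCH local system from the knot complement.

\begin{eg}\label{eight1}
For a two-bridge knot, representations of dimension two account for all these points \cite[Theorem 1.2]{Co1}. Their spectra are then given by the $A$-polynomial \cite{CCGLS}, with $\mu=M^2$. For $4_1$ this says that, outside finitely many values of $\mu$, a KCH representation has $\lambda=1$ or $\lambda+\lambda^{-1}=\Delta(\mu)$. The latter curve is irreducible of genus one.
\end{eg}

To study multiplicative relations in a spectrum, we apply a group homomorphism $\theta:\bbC^*\to\bbR$, which need not be continuous. As $\bbR$ is divisible, any homomorphism to $\bbR$ from a subgroup of $\bbC^*$ extends to $\bbC^*$.

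\subsection{Connected sums and cables}

The group of a connected sum is the amalgam of the groups of the summands along a common meridian $m$. Its longitude is the product of their longitudes, each of which commutes with $m$.

\begin{lem}\label{trefoils}
Let $(L_i,M_i)$ be the spectrum of a representation $V$ of $\pi_{C_0}$. Put $x_i=\theta(M_i)$ and $y_i=\theta(L_i)$. Then
\begin{enumerate}
\item $0\le-\sum x_iy_i\le18\sum x_i^2$;
\item $|\sum y_i|\le18\sum|x_i|$;
\item if $\dim I=1$, $x_1\neq0$ and $y_1=0$, then $\ell$ acts on $V$ as the identity.
\end{enumerate}
\end{lem}

\begin{proof}
First consider a representation of $\pi_T$. The element $\ell m^6$ is central, so each of its generalized eigenspaces $V^c$ is a direct summand. Work on one of them. Put $d=\dim V^c$ and $d'=\dim(I\cap V^c)$, and let $X$ be the sum of the $x_i$ on this summand. The longitude lies in the commutator subgroup, so taking determinants gives $d\,\theta(c)=6X$. Hence $y_i=6(X/d-x_i)$, and
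$$-\sum x_iy_i=6\Big(\sum x_i^2-\frac{X^2}{d}\Big),\qquad \sum y_i=6X\Big(\frac{d'}{d}-1\Big).$$
We have $d'\le d$ and $X^2\le d'\sum x_i^2$. Adding over the summands proves (1) and (2) for $T$, with $6$ in place of $18$.

For $C_0$, let $I_M$ be the generalized eigenspace of $m$ on $I$ with eigenvalue $M$. Then
$$\sum x_iy_i=\sum_M\theta(M)\,\theta(\det\ell|_{I_M}),\qquad\sum y_i=\sum_M\theta(\det\ell|_{I_M}).$$
The three trefoil longitudes preserve each $I_M$. So both expressions are additive over the three trefoils, which proves (1) and (2).

In case (3), let $d_j$ be the dimension of the summand containing $I$ for the $j$-th trefoil. Then $y_1=6x_1\sum_j(1/d_j-1)$, so every $d_j$ equals $1$. On the other summands the meridian acts trivially, and so does the whole trefoil group. Each trefoil group therefore has abelian image, and its longitude acts trivially.
\end{proof}

Next let $K$ be the $(2,q)$-cable of a nontrivial knot $C$. The exterior of $K$ is the union of the exterior of $C$ and a Seifert fibered cable space. The group $G\subset\pi_K$ of the cable space contains peripheral pairs $(\ell,m)$ for $K$ and $(\ell',m')$ for $C$. The regular fiber
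\begin{equation}\label{fiber}
h=\ell m^{2q}=(\ell')^2(m')^q
\end{equation}
is central in $G$. A meridian disk of $C$ meets $K$ twice, so $m'$ is a product of two $G$-conjugates of $m$.

\begin{lem}\label{cablegroup}
Let $V$ be a representation of $\pi_K$, and let $V^c$ be the generalized eigenspaces of $h$. Then $I=\im(m-1)$ and $I'=\im(m'-1)$ are the direct sums of their intersections $I^c$ and $I'^c$ with these spaces. Moreover,
\begin{enumerate}
\item $\dim I'^c\le2\dim I^c$;
\item $\det m'|_{I'^c}=(\det m|_{I^c})^2$;
\item the joint eigenvalues of $(\ell,m)$ on $I^c$ satisfy $LM^{2q}=c$, and those of $(\ell',m')$ on $I'^c$ satisfy $L^2M^q=c$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $V^c$ is $G$-invariant. On it, $m'$ is a product of two conjugates of $m$. This gives (2), and it gives (1) because $\operatorname{rk}(ab-1)\le\operatorname{rk}(a-1)+\operatorname{rk}(b-1)$. Part (3) follows from \eqref{fiber}.
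\end{proof}

We combine the two lemmas as follows. Let $V$ be a representation of $\pi_{K_q}$. Define $x_i,y_i$ from its restriction to $\pi_{C_0}$, and put $\gamma_i=2y_i+qx_i$. By Lemma \ref{cablegroup}, $\gamma_i=\theta(c)$ if the $i$-th pair of eigenvalues occurs in $V^c$. By Lemma \ref{trefoils},
\begin{gather}
(q-36)\sum x_i^2\ \le\ \sum\gamma_ix_i\ \le\ q\sum x_i^2,\label{quad}\\
\Big|\sum\gamma_i-q\sum x_i\Big|\ \le\ 36\sum|x_i|.\label{lin}
\end{gather}

\subsection{KCH representations of the two cables}

\begin{prop}\label{firstcable}
Let $q<0$ or $q>36$. The spectrum of any KCH representation of $\pi_{K_q}$ satisfies $\lambda^a\mu^b=1$ for some integers $a,b$ with $a\neq0$.
\end{prop}

\begin{proof}
Otherwise we can choose $\theta$ with $\theta(\mu)=0$ and $\theta(\lambda)=1$. The line $I$ lies in $V^c$ for $c=\lambda\mu^{2q}$. By Lemma \ref{cablegroup}, $I'$ lies in $V^c$ too, every $\gamma_i$ equals $1$, and $\sum x_i=0$. Now \eqref{quad} forces all $x_i$ to vanish, and then \eqref{lin} gives $\dim I'=0$. So $\pi_{C_0}$ acts trivially, and hence so does $h$. This contradicts $\theta(c)=1$.
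\end{proof}

\begin{prop}\label{secondcable}
Let $q>100$ and $s>20q$. The spectrum of any KCH representation of $\pi_{K_{q,s}}$ satisfies either $\lambda=1$, or $\lambda^a\mu^b=1$ for some integers $a,b$ with $b\neq0$.
\end{prop}

\begin{proof}
Suppose there is no such relation. Choose $\theta$ with $\theta(\mu)=1$ and $\theta(\lambda)=0$. Let $(\ell_1,m_1)$ and $(\ell_0,m_0)$ be the peripheral pairs of $K_q$ and $C_0$, and put $I_1=\im(m_1-1)$ and $I_0=\im(m_0-1)$.

Apply Lemma \ref{cablegroup} to the outer cable space. It shows that $\dim I_1$ is $1$ or $2$, and that the spectrum $(L_j,M_j)$ of the restriction to $\pi_{K_q}$ satisfies
\begin{equation}\label{outer}
\prod M_j=\mu^2,\qquad L_j^2M_j^s=\lambda\mu^{2s}.
\end{equation}
From now on $h$ and $V^c$ refer to the inner cable space. Put $c_j=L_jM_j^{2q}$, $u_j=\theta(M_j)$ and $\delta_j=\theta(c_j)$. By \eqref{outer},
\begin{equation}\label{delta}
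\sum u_j=2,\qquad \delta_j=4q+\tfrac12(s-4q)(2-u_j).
\end{equation}
Applied to the inner cable space, Lemma \ref{cablegroup} shows that $I_0$ lies in the sum of the spaces $V^{c_j}$. So every $\gamma_i$ is one of the $\delta_j$. It also gives
\begin{equation}\label{inner}
\dim I_0\le4,\qquad\sum x_i=4,\qquad\sum\gamma_ix_i=2\sum\delta_ju_j.
\end{equation}
In particular $I_0\neq0$.

(A) Suppose $\dim I_1=2$, and number the pairs so that $u_1\ge1\ge u_2$. We show that $I_0\cap V^{c_2}=0$.

By \eqref{delta} we have $\delta_2\ge\delta_1$ and $\delta_2>12q$. By \eqref{quad} and \eqref{inner} we have $\delta_1u_1+\delta_2u_2>0$. If $\delta_1$ were negative, \eqref{delta} would give $u_1>2$ and $u_2<0$, and both terms would be negative. So $\delta_1\ge0$, and all $\gamma_i$ are nonnegative. Since $\delta_1u_1+\delta_2u_2\le2\delta_2$, we also get
$$\sum x_i^2\le\frac{4\delta_2}{q-36}\le\frac{\delta_2}{16},\qquad\text{so}\qquad\sum|x_i|\le\tfrac12\sqrt{\delta_2}.$$
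If $I_0\cap V^{c_2}\neq0$, then some $\gamma_i$ equals $\delta_2$, and \eqref{lin} gives $\delta_2\le4q+18\sqrt{\delta_2}$. This is impossible, because $\delta_2>12q>1200$ implies $4q<\delta_2/3$ and $18\sqrt{\delta_2}<2\delta_2/3$.

Thus $I_0\cap V^{c_2}=0$. As $I_0\neq0$, we have $c_1\neq c_2$. Lemma \ref{cablegroup}(2) then gives $M_2^2=1$, so $u_2=0$.

(B) Whatever the dimension of $I_1$, we now know that $u_1=2$, that $I_1\cap V^{c_1}$ is a line, and that $I_0\subset V^{c_1}$. Therefore $\dim I_0\le2$, and every $\gamma_i$ equals $\delta_1=4q$. By \eqref{quad},
$$\sum x_i^2\le\frac{16q}{q-36}<25,\qquad\text{so}\qquad\sum|x_i|<8.$$
If $\dim I_0=2$, then \eqref{lin} gives $4q<288$, which is false. Hence $\dim I_0=1$, $x_1=4$ and $y_1=0$. By Lemma \ref{trefoils}(3), $\ell_0$ acts trivially.

(C) It follows that $h$ acts as $m_0^q$. By Lemma \ref{cablegroup}(2), $m_0$ acts on $I_0$ by $M_1^2$. So $c_1=M_1^{2q}$, which means $L_1=1$. Every other eigenvalue of $h$ equals $1$. If $\dim I_1=2$, this gives $c_2=1$, contradicting $\delta_2>0$. So $\dim I_1=1$, and \eqref{outer} gives $M_1=\mu^2$ and $\lambda=1$.
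\end{proof}

The conclusions of both propositions are unchanged if $\lambda$ or $\mu$ is inverted. They are therefore independent of orientation conventions.

\section{Augmentations}\label{Sec:Augs}

\subsection{Frames}\label{Sec:Frames}

We describe Ng's braid action as an action on bases. This is the usual mutation of triangular bilinear forms; compare \cite{Bo}.

\begin{defn}
Let $F,E$ be vector spaces of dimension $n$, with two bilinear pairings $S,S':F\times E\to\bbC$. A \textit{frame} $\fb=(f_i,e_i)_{i=1}^n$ is a pair of bases for which the matrix $S(f_i,e_j)$ is upper triangular, the matrix $S'(f_i,e_j)$ is lower triangular, and both have ones on the diagonal. Its \textit{entries} are $a_{ij}=S(f_i,e_j)$ for $i<j$, and $a_{ij}=S'(f_i,e_j)$ for $i>j$.

A \textit{rescaling} of $\fb$ is a frame $(d_if_i,d_i^{-1}e_i)$ with $d_i\in\bbC^*$. Its \textit{weight} is $\prod d_i$.
\end{defn}

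The generator $\sigma_k$ of the braid group $B_n$ changes the vectors in positions $k,k+1$ by
\begin{equation}\label{mutation}
(f_k,f_{k+1})\mapsto(f_{k+1}-a_{k+1,k}f_k,\ f_k),\qquad(e_k,e_{k+1})\mapsto(e_{k+1}-a_{k,k+1}e_k,\ e_k).
\end{equation}
The result is again a frame. The inverse operation is
$$(f_k,f_{k+1})\mapsto(f_{k+1},\ f_k-a_{k,k+1}f_{k+1}),\qquad(e_k,e_{k+1})\mapsto(e_{k+1},\ e_k-a_{k+1,k}e_{k+1}).$$
We apply the letters of a braid word $\beta$ from left to right, and write $\fb\beta=(f_i^\beta,e_i^\beta)$.

Under \eqref{mutation} the entries change by the automorphism $\phi_{\sigma_k}$ of \cite[Section 3]{Ng2}. The matrices $\Phi^L_\beta,\Phi^R_\beta$ defined there, evaluated on the entries of $\fb$, are the matrices of the change of basis:
$$f_i^\beta=\sum_j(\Phi^L_\beta)_{ij}f_j,\qquad e_j^\beta=\sum_ie_i(\Phi^R_\beta)_{ij}.$$
For a generator this is the definition. For a word it follows from the chain rule \cite[Section 3]{CH}.

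Suppose $\beta\in B_n$ has writhe $w$ and closes to a knot $K$. Put $\varepsilon(\beta)=(w-n+1)/2$, and
$$A=S-\mu S',\qquad\hat A=US-\mu S',\qquad\nu=\lambda\mu^wU^{-\varepsilon(\beta)},\qquad\Lambda=\diag(\nu,1,\dots,1).$$
We identify pairings with their matrices in $\fb$.

\begin{defn}[{\cite[Sections 3 and 5]{Ng2}}]
An \textit{augmentation} is a choice of $a_{ij}\in\bbC$ and $\lambda,\mu,U\in\bbC^*$ such that
\begin{equation}\label{Ngeq}
\Lambda\Phi^L_\beta A=\hat A,\qquad\hat A\Phi^R_\beta\Lambda^{-1}=A.
\end{equation}
The \textit{augmentation variety} $\cV_K$ is the set of triples $(\lambda,\mu,U)$ which occur. It depends only on $K$.
\end{defn}

The knot dga has one more family of degree zero relations, namely $A=\Lambda\phi_\beta(A)\Lambda^{-1}$. It follows from \eqref{Ngeq}, because $\phi_\beta(A)=\Phi^L_\beta A\Phi^R_\beta$.

\begin{eg}\label{unknot}
For the unknot, take $n=1$. The augmentation variety is $\lambda(1-\mu)=U-\mu$.
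\end{eg}

\begin{lem}\label{criterion}
A triple $(\lambda,\mu,U)$ lies in $\cV_K$ if and only if there are a frame $\fb$, and a rescaling $\fb^+=(f_i^+,e_i^+)$ of $\fb\beta$ of weight $\nu$, such that for all $i$,
\begin{equation}\label{frameeq}
A(f_i^+,-)=\hat A(f_i,-),\qquad\hat A(-,e_i^+)=A(-,e_i).
\end{equation}
The rescaling can be taken to be $(\nu,1,\dots,1)$.
\end{lem}

\begin{proof}
For the rescaling $(\nu,1,\dots,1)$, the equations \eqref{frameeq} are exactly \eqref{Ngeq}. Now suppose they hold for a rescaling $(d_i)$. By \eqref{mutation}, braids commute with rescalings up to a permutation of the factors. Rescale both $\fb$ and $\fb^+$ by $(t_i)$. This preserves \eqref{frameeq} and replaces $d_i$ by $d_it_i/t_{\pi(i)}$, where $\pi$ is the permutation determined by $\beta$. Since $\pi$ is an $n$-cycle, we can make these numbers equal to $1$ for $i\ge2$. Their product is still $\nu$.
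\end{proof}

For the same reason, we may insert rescalings between the letters of $\beta$. Their weights multiply.

\subsection{Connected sums}

\begin{thm}\label{sum}
If $(\lambda_r,\mu,U)\in\cV_{C_r}$ for $r=1,2$, and $\mu\neq1,U$, then $(\lambda_1\lambda_2\rho^{-1},\mu,U)\in\cV_{C_1\#C_2}$.
\end{thm}

\begin{proof}
Represent $C_1$ by a braid $\beta_1$ on the strands $1,\dots,k$, and $C_2$ by a braid $\beta_2$ on the strands $k,\dots,n$. Then $\beta_1\beta_2$ closes to $C_1\#C_2$. Both the writhe and $\varepsilon$ are additive. So we need a solution of \eqref{frameeq} of weight $\nu_1\nu_2/\rho$, where $\nu_1,\nu_2$ are the weights of the given augmentations.

Write the matrices of these augmentations with the $k$-th row and column separated:
\begin{align*}
A_1&=\begin{pmatrix}B_1&u_1\\-\mu v_1&1-\mu\end{pmatrix},&\hat A_1&=\begin{pmatrix}\hat B_1&Uu_1\\-\mu v_1&U-\mu\end{pmatrix},\\
A_2&=\begin{pmatrix}1-\mu&u_2\\-\mu v_2&B_2\end{pmatrix},&\hat A_2&=\begin{pmatrix}U-\mu&Uu_2\\-\mu v_2&\hat B_2\end{pmatrix}.
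\end{align*}
Put $X_r=\Lambda_r\Phi^L_{\beta_r}$ and $Y_r=\Phi^R_{\beta_r}\Lambda_r^{-1}$, so that $X_rA_r=\hat A_r$ and $\hat A_rY_r=A_r$. Extend $X_r,Y_r$ to matrices of size $n$ by the identity.

Define a frame of size $n$ by keeping the given entries and setting, for $i<k<j$,
\begin{equation}\label{mixed}
a_{ij}=\frac{a_{ik}a_{kj}}{1-\mu},\qquad a_{ji}=-\frac{\mu\,a_{jk}a_{ki}}{U-\mu}.
\end{equation}
With $N=u_1u_2/(1-\mu)$ and $N'=\mu^2v_2v_1/(U-\mu)$, its matrices are
$$A=\begin{pmatrix}B_1&u_1&N\\-\mu v_1&1-\mu&u_2\\N'&-\mu v_2&B_2\end{pmatrix},\qquad
\hat A=\begin{pmatrix}\hat B_1&Uu_1&UN\\-\mu v_1&U-\mu&Uu_2\\N'&-\mu v_2&\hat B_2\end{pmatrix}.$$

Apply $\beta_1$ and its rescaling, and then replace $(f_k,e_k)$ by $(\rho^{-1}f_k,\rho e_k)$. Let $D$ be the diagonal matrix with $\rho$ in position $k$ and ones elsewhere. Within the first $k$ rows of $A$, every column after the $k$-th is a multiple of the $k$-th. Within the first $k$ columns of $\hat A$, every row after the $k$-th is a multiple of the $k$-th. The equations for $X_1$ and $Y_1$ therefore give
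\begin{gather*}
D^{-1}X_1A=\begin{pmatrix}\hat B_1&Uu_1&UN\\-\mu v_1/\rho&1-\mu&u_2\\N'&-\mu v_2&B_2\end{pmatrix},\\
\hat AY_1D=\begin{pmatrix}B_1&\rho u_1&UN\\-\mu v_1&U-\mu&Uu_2\\N'&-\mu v_2&\hat B_2\end{pmatrix}.
\end{gather*}
The vectors in positions $j>k$ have not moved. So we can read the new entries $a_{kj}$ from the first matrix and the new entries $a_{jk}$ from the second. They are still $u_2$ and $v_2$. Hence $\beta_2$ and its rescaling act on the new frame by $X_2$ and $Y_2$.

In rows $k,\dots,n$, the first matrix consists of $A_2$, preceded by the first column of $A_2$ times $-\mu v_1/(U-\mu)$. In columns $k,\dots,n$, the second matrix consists of $\hat A_2$, preceded by $u_1/(1-\mu)$ times the first row of $\hat A_2$. It follows that
$$X_2D^{-1}X_1A=\hat A,\qquad\hat AY_1DY_2=A.$$
These are the equations \eqref{frameeq}, and the total weight is $\nu_1\nu_2/\rho$.
\end{proof}

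\subsection{Cables}

\begin{thm}\label{cable}
Let $K$ be the $(2,q)$-cable of $C$, where $q=2g+1$. Suppose $(\lambda_1,\mu_1,U)$ and $(\lambda_2,\mu_2,U)$ are distinct points of $\cV_C$ with $\lambda_1^2\mu_1^q=\lambda_2^2\mu_2^q=c$. Then $(\lambda,\mu,U)\in\cV_K$, where
\begin{equation}\label{cableformula}
\mu=-\frac{c}{\lambda_1\lambda_2(\mu_1\mu_2)^g},\qquad\lambda=c\,\mu^{-2q}U^g.
\end{equation}
\end{thm}

\begin{proof}
Let $C$ be the closure of $\alpha\in B_n$, of writhe $w$. Let $\alpha^{(2)}\in B_{2n}$ be obtained by replacing each $\sigma_k$ with $\sigma_{2k}\sigma_{2k-1}\sigma_{2k+1}\sigma_{2k}$. Then $K$ is the closure of $\beta=\alpha^{(2)}\sigma_1^d$, where $d=q-2w$. This braid has writhe $4w+d$, and $\varepsilon(\beta)=2\varepsilon(\alpha)+g$.

For $r=1,2$, choose pairings $S_r,S_r'$ and a frame $\fb_r=(f_i^r,e_i^r)$ as in Lemma \ref{criterion}. Take $\fb_r^+$ to be the rescaling of $\fb_r\alpha$ by $(\nu_r,1,\dots,1)$, where $\nu_r=\lambda_r\mu_r^wU^{-\varepsilon(\alpha)}$.

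Put $x_r=\lambda_r\mu_r^g$, so that $\mu_rx_r^2=c$. The numbers $x_r$ and $c$ determine $(\lambda_r,\mu_r)$, so $x_1\neq x_2$. We have
$$\mu=-\frac{c}{x_1x_2},\qquad\frac{\mu_1}{\mu}=-\frac{x_2}{x_1},\qquad\frac{\mu_2}{\mu}=-\frac{x_1}{x_2}.$$

(1) \textit{A frame for the pattern.} On $\bbC^2\times\bbC^2$ consider the pairings $\sum_r\xi_r\eta_r$ and $\sum_r(\mu_r/\mu)\xi_r\eta_r$. Put $P=\diag(x_1,x_2)$, and
$$\xi^2=(1,1),\qquad\eta^2=\frac{(x_1,-x_2)}{x_1-x_2},\qquad\xi^1=P\xi^2,\qquad\eta^1=P^{-1}\eta^2.$$
Then $\fp=(\xi^b,\eta^b)_{b=1,2}$ is a frame, with entries $a_{12}=x_1+x_2$ and $a_{21}=(x_1+x_2)/(x_1x_2)$.

For an invertible diagonal matrix $D$, write $D\fp=(D\xi^b,D^{-1}\eta^b)$. This operation preserves both pairings, so it commutes with the braid action. The Cayley--Hamilton identity for $P$ gives
$$\xi^2-a_{21}\xi^1=-(x_1x_2)^{-1}P\xi^1,\qquad\eta^2-a_{12}\eta^1=-x_1x_2P^{-1}\eta^1.$$
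So $P\fp$ is a rescaling of $\fp\sigma_1$ of weight $-x_1x_2=c/\mu$. Hence $P^d\fp$ is a rescaling of $\fp\sigma_1^d$ of weight $(c/\mu)^d$.

Now let $D=\diag(\nu_1,\nu_2)$. Since $x_r^d=c^{(d-1)/2}\lambda_r\mu_r^w$, we have $D=tP^d$ with $t=c^{-(d-1)/2}U^{-\varepsilon(\alpha)}$. Therefore $D\fp$ is a rescaling of $\fp\sigma_1^d$ of weight
\begin{equation}\label{weight}
t^2(c/\mu)^d=c\,\mu^{-d}U^{-2\varepsilon(\alpha)}=\lambda\mu^{4w+d}U^{-\varepsilon(\beta)}.
\end{equation}

(2) \textit{A frame for the cable.} Take the direct sums
$$S=S_1\oplus S_2,\qquad S'=\frac{\mu_1}{\mu}S_1'\oplus\frac{\mu_2}{\mu}S_2'.$$
Then $A=A_1\oplus A_2$ and $\hat A=\hat A_1\oplus\hat A_2$. For $1\le i\le n$ and $b=1,2$, put
$$f_{i,b}=\sum_r\xi^b_rf_i^r,\qquad e_{i,b}=\sum_r\eta^b_re_i^r.$$
In lexicographic order these vectors form a frame, which we denote $\fp(\fb_1,\fb_2)$. The same formula makes sense for any pair of frames for the two summands. We call the vectors with first index $i$ the $i$-th block. Each block has the entries of $\fp$.

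We claim that the doubled generator $\sigma_k^{(2)}$ sends $\fp(\fb_1,\fb_2)$ to $\fp(\fb_1\sigma_k,\fb_2\sigma_k)$. By \eqref{mutation}, both frames are obtained in the following way. The $k$-th block moves unchanged to position $k+1$. The $(k+1)$-st block moves to position $k$, and its vectors are corrected by elements of the span of the old $k$-th block. The corrections are determined by triangularity, because $S$ and $S'$ are nondegenerate on that block. This proves the claim. It holds for all pairs of frames, so it holds for inverse generators too. Hence
$$\fp(\fb_1,\fb_2)\,\alpha^{(2)}=\fp(\fb_1\alpha,\fb_2\alpha).$$

(3) \textit{The equations.} Now apply $\sigma_1^d$, and rescale the first block as in (1). This replaces $\fp$ by $D\fp$ in the first block and does not change the others. By the choice of $D$, the result is $\fp(\fb_1^+,\fb_2^+)$. The equations \eqref{frameeq} for the frames $\fp(\fb_1,\fb_2)$ and $\fp(\fb_1^+,\fb_2^+)$ are linear combinations of the equations for the two summands, so they hold. By \eqref{weight}, the weight is the one required in Lemma \ref{criterion}.
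\end{proof}

\subsection{The figure-eight knot}

The augmentation polynomial of $4_1$ is known; see for example \cite{NRZS}. We derive the part that we need, which is used only for the last row of Theorem \ref{intro1}.

\begin{lem}\label{eight2}
For all but finitely many $\mu_0$ the following holds. Suppose $\lambda_0=1$ or $\lambda_0+\lambda_0^{-1}=\Delta(\mu_0)$. Then there is a holomorphic function $\lambda(\mu,U)$ near $(\mu_0,1)$, with $\lambda(\mu_0,1)=\lambda_0$, whose graph lies in $\cV_{4_1}$.
\end{lem}

\begin{proof}
The knot is the closure of $\beta_0^2$, where $\beta_0=\sigma_1\sigma_2^{-1}$. The braid $\beta_0$ sends a frame to
$$(f_2-a_{21}f_1,\ f_3,\ f_1-a_{13}f_3),\qquad(e_2-a_{12}e_1,\ e_3,\ e_1-a_{31}e_3).$$
For $p,r\in\bbC^*$ with $pr\neq1$, it leaves the following entries unchanged:
$$a_{13}=-a_{32}=p,\qquad a_{31}=-a_{23}=r,\qquad a_{12}=\frac{p^2-r}{1-pr},\qquad a_{21}=\frac{r^2-p}{1-pr}.$$
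For these entries, the linear maps $\Psi:f_i\mapsto f_i^{\beta_0}$ and $\Phi:e_i\mapsto e_i^{\beta_0}$ together preserve $S$ and $S'$. Take $\fb^+=(\kappa^{-1}\Psi^2f_i,\kappa\Phi^2e_i)$, which has weight $\kappa^{-3}$. By invariance of the pairings, the second set of equations in \eqref{frameeq} implies the first. Also, $e_2$ is a cyclic vector for $\Phi$. So it suffices to impose $\hat A(-,\kappa\Phi^2e_2)=A(-,e_2)$, that is,
$$\kappa(U-\mu-Upr)=a_{12},\qquad\kappa(Ur^2-\mu a_{21})=1-\mu,\qquad-\kappa Ur=\mu p.$$

The last equation defines $\kappa$. Put $y=pr$ and $z=r^2/p$, which can be any nonzero numbers with $y\ne1$. Put $H=\mu(U-\mu-Uy)/U$. The first two equations become
$$z=y+(1-y)H,\qquad(1-\mu+\mu y)z+\mu^2y(1-H)/U=0,$$
and $\kappa^{-3}=\lambda U$ gives $\lambda=-U^2z^2/(\mu^3y)$. After substituting for $z$, we have a cubic equation in $y$. At $U=1$ it factors as
$$\big(\mu y+(1-\mu)^2\big)\big(\mu y^2+(1-\mu+\mu^2)y+\mu\big)=0.$$
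On the first factor, $z=\mu(1-\mu)$ and $\lambda=1$. On the second, $z=-\mu(y+\mu)$ and $\lambda=-(y+\mu)^2/(\mu y)$. These two values of $\lambda$ have product $1$ and sum $\Delta(\mu)$. For all but finitely many $\mu$ the three roots are simple, with $y\neq0,1$ and $z\neq0$. The implicit function theorem then applies.
\end{proof}

\section{The limit at $U=1$}\label{Sec:Limit}

\subsection{Limit points and vertical families}

\begin{defn}
Let $\cW_K\subset(\bbC^*)^2$ be the set of $(\lambda,\mu)$ such that $(\lambda,\mu,1)$ is the limit of a sequence of points of $\cV_K$ with $U\neq1$.

We say that $K$ has a \textit{vertical family at $\zeta$} if, for all but finitely many $\lambda_0\in\bbC^*$, there is a holomorphic function $M(\lambda,U)$ near $(\lambda_0,1)$ such that $M(\lambda,1)=\zeta$, and $(\lambda,M(\lambda,U),U)\in\cV_K$ for $U\neq1$.
\end{defn}

A set \textit{almost contains} a curve if it contains all but finitely many of its points. If $K$ has a vertical family at $\zeta$, then $\cW_K$ almost contains the line $\mu=\zeta$. Cabling turns such a family into a horizontal line.

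\begin{lem}\label{transport}
Let $\zeta=\pm1$, and let $K$ be the $(2,q)$-cable of $C$. Suppose that $C$ has a vertical family at $\zeta$, and that $\cW_C$ almost contains the line $\lambda=1$. Then $\cW_K$ almost contains the line $\lambda=\zeta$.
\end{lem}

\begin{proof}
Fix $\mu$ with $\mu^2\ne1$, and consider the distinct points
$$(\lambda_1,\mu_1)=(1,\zeta\mu^2),\qquad(\lambda_2,\mu_2)=(-\zeta\mu^q,\zeta).$$
Both have $\lambda_r^2\mu_r^q=\zeta\mu^{2q}$, and \eqref{cableformula} at $U=1$ sends them to $(\zeta,\mu)$. For all but finitely many $\mu$, the first point lies in $\cW_C$ and the function $M$ is defined near $(\lambda_2,1)$.

Approximate the first point by points of $\cV_C$ with $U\neq1$. The function $\lambda^2M(\lambda,U)^q$ has nonzero $\lambda$-derivative at $(\lambda_2,1)$. So we can approximate the second point by points of $\cV_C$ with the same values of $U$ and $c$. Now apply Theorem \ref{cable} and pass to the limit.
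\end{proof}

\subsection{The new limit curves}

\begin{lem}\label{tau}
There is a holomorphic function $\tau(\mu,U)$ near $(1,1)$, with $\tau(1,1)=-1$, whose graph lies in $\cV_T$.
\end{lem}

\begin{proof}
Apply Theorem \ref{cable} to the unknot, with $q=3$. Let $\omega=e^{\pi i/3}$, and use the points $(\rho(\mu_r,U),\mu_r,U)$ with $\mu_1$ near $\omega$ and $\mu_2$ near $\omega^{-1}$. The equation
$$\rho(\mu_1,U)^2\mu_1^3=\rho(\mu_2,U)^2\mu_2^3$$
determines $\mu_2$ as a holomorphic function of $(\mu_1,U)$ near $(\omega,1)$, equal to $\omega^{-2}\mu_1$ at $U=1$. There \eqref{cableformula} gives $\mu=-\omega^2\mu_1$ and $\lambda=-\mu^{-3}$. So $(\mu,U)$ are local coordinates near $(1,1)$, and we take $\tau=\lambda$.
\end{proof}

\begin{prop}\label{limits}
Let $q$ and $s$ be any odd integers. Then $K_q$ has a vertical family at $-1$, and $\cW_{K_{q,s}}$ almost contains the line $\lambda=-1$.
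\end{prop}

\begin{proof}
(1) For $z\neq0,1$ and $U$ close to $1$, put
$$\mu(z,U)=\frac{U-z}{1-z},\qquad\lambda(z,U)=\frac{\tau(\mu(z,U),U)^3}{z^2}.$$
If $U\neq1$, then $\mu(z,U)\neq1,U$ and $\rho(\mu(z,U),U)=z$. By Lemma \ref{tau} and two applications of Theorem \ref{sum}, the point $(\lambda(z,U),\mu(z,U),U)$ then lies in $\cV_{C_0}$. At $U=1$ we have $\mu(z,1)=1$ and $\lambda(z,1)=-z^{-2}$. Taking $\lambda$ as a local coordinate, we see that $C_0$ has a vertical family at $1$.

(2) Put $c(z,U)=\lambda(z,U)^2\mu(z,U)^q$, so that $c(z,1)=z^{-4}$. Let $z_0\neq0,\pm1$. By the implicit function theorem there is a holomorphic function $z'(z,U)$ near $(z_0,1)$ with
$$c(z',U)=c(z,U),\qquad z'(z,1)=-z.$$
If $U\neq1$, then $\mu(z,U)$ is an injective function of $z$. So the points of $\cV_{C_0}$ with parameters $z$ and $z'$ are distinct, and Theorem \ref{cable} produces a point of $\cV_{K_q}$. Its coordinates \eqref{cableformula} are holomorphic in $(z,U)$ near $(z_0,1)$. At $U=1$ they are
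$$\mu=-\frac{z^{-4}}{(-z^{-2})(-z^{-2})}=-1,\qquad\lambda=z^{-4}.$$
Hence $K_q$ has a vertical family at $-1$.

(3) By Example \ref{unknot}, the unknot satisfies the hypotheses of Lemma \ref{transport} with $\zeta=1$ and $M=(U-\lambda)/(1-\lambda)$. So $\cW_T$ almost contains the line $\lambda=1$. By Theorem \ref{sum}, so does $\cW_{C_0}$, since $\rho(\mu,1)=1$ for $\mu\ne1$. By (1) and Lemma \ref{transport}, so does $\cW_{K_q}$. Finally, (2) and Lemma \ref{transport} with $\zeta=-1$ give the assertion about $K_{q,s}$.
\end{proof}

\subsection{Augmentation polynomial}

The set $\cV_K$ and its slice $\cV_K^1=\{(\lambda,\mu)\mid(\lambda,\mu,1)\in\cV_K\}$ are constructible. The Laurent polynomials $\Aug_K(\lambda,\mu,U)$ and $\Aug_K(\lambda,\mu)$ are the reduced equations of the codimension one parts of their Zariski closures. As in \cite{DE}, we take the polynomial to be zero if the set is Zariski dense. With this convention, the theorem below does not depend on the conjecture \cite[Conjecture 5.3]{Ng2} that $\cV_K$ has codimension one.

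\begin{lem}\label{divides}
Let $\Gamma\subset(\bbC^*)^2$ be an irreducible curve with reduced equation $f$.
\begin{enumerate}
\item If $\Gamma\cap\cW_K$ is infinite, then $f$ divides $\Aug_K(\lambda,\mu,1)$.
\item Suppose the fiber of $\cV_K^1$ over $\mu$ is countable for all but countably many $\mu$. If $\Gamma\cap\cV_K^1$ is countable, then $f$ does not divide $\Aug_K(\lambda,\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The curve $\Gamma\times\{1\}$ lies in an irreducible component $Z$ of the Zariski closure of $\cV_K\setminus\{U=1\}$. Since $Z$ is not contained in $\{U=1\}$, it has dimension at least two. So $\Aug_K(\lambda,\mu,U)$ vanishes on $Z$.

(2) The first hypothesis shows that the constructible set $\cV_K^1$ has dimension at most one. It therefore almost contains every curve in its closure, and $\Gamma$ is not such a curve.
\end{proof}

\begin{thm}\label{main}
In each of the following cases, $f$ divides $\Aug_K(\lambda,\mu,1)$ and does not divide $\Aug_K(\lambda,\mu)$.
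\begin{enumerate}
\item $K=K_q$ with $q<0$ or $q>36$, and $f=\mu+1$.
\item $K=K_{q,s}$ with $q>100$ and $s>20q$, and $f=\lambda+1$.
\item $K=K_{q,s}\#(\#^N4_1)$ with $q,s$ as in (2), and $f=\lambda+\lambda^{-1}+P_j(\Delta(\mu))$ with $1\le j\le N$.
\end{enumerate}
\end{thm}

\begin{proof}
We check the hypotheses of Lemma \ref{divides}, using Theorem \ref{KCH} to describe $\cV_K^1$.

(1) By Proposition \ref{limits}, $\cW_K$ almost contains the line $\mu=-1$. By Proposition \ref{firstcable}, the fiber of $\cV_K^1$ over every $\mu\neq1$ is countable. This includes the fiber over $\mu=-1$.

(2) By Proposition \ref{limits}, $\cW_K$ almost contains the line $\lambda=-1$. Suppose $\mu$ is not a root of unity. By Proposition \ref{secondcable}, the fiber of $\cV_K^1$ over $\mu$ is countable and does not contain $\lambda=-1$.

(3) Let $\Gamma_0$ be the curve $\eta+\eta^{-1}=\Delta(\mu)$. The zero set $\Gamma_j$ of $f$ is its image under $(\eta,\mu)\mapsto(-\eta^j,\mu)$. This map is birational onto its image, so $\Gamma_j$ is irreducible of genus one. The curves $\Gamma_j$ are distinct, because $P_j(\Delta(\mu))$ has degree $2j$ in $\mu$.

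Let $(\eta,\mu)$ be a general point of $\Gamma_0$. Take a sequence in $\cV_{K_{q,s}}$ with $U\neq1$ converging to $(-1,\mu,1)$. Lemma \ref{eight2} gives sequences in $\cV_{4_1}$, with the same last two coordinates, converging to $(\eta,\mu,1)$ and to $(1,\mu,1)$. Use the first for $j$ of the summands and the second for the others. Theorem \ref{sum} shows that $(-\eta^j,\mu)\in\cW_K$.

For the slice, a KCH representation of $\pi_K$ with spectrum $(\lambda,\mu)$ restricts to a KCH representation for each summand. By Example \ref{eight1}, outside finitely many values of $\mu$ we have $\lambda=\lambda'\eta^i$. Here $(\eta,\mu)\in\Gamma_0$, $i$ is an integer, and $(\lambda',\mu)$ is the spectrum for $K_{q,s}$. Together with (2), this shows that all but countably many fibers of $\cV_K^1$ are countable.

If $(\lambda,\mu)$ also lies on $\Gamma_j$, then $\lambda'=-\eta^k$ for some integer $k$. Either alternative of Proposition \ref{secondcable} then gives a nontrivial multiplicative relation between $\eta$ and $\mu$. Such a relation defines a finite union of rational curves, so it holds at only finitely many points of the genus one curve $\Gamma_0$. There are countably many relations. Hence $\Gamma_j\cap\cV_K^1$ is countable.
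\end{proof}

\begin{rmk}
Along a sequence of augmentations approaching a general point of one of these curves, the entries $a_{ij}$ must be unbounded. Otherwise a subsequence would converge to an augmentation at $U=1$. The poles are visible in \eqref{mixed}, where $1-\mu$ and $U-\mu$ both tend to zero. Thus the simple sheaves of \cite{Ga} describe the augmentations at $U=1$, but not all the limiting values of $(\lambda,\mu)$ as $U$ tends to $1$.
\end{rmk}

\begin{thebibliography}{CCGLS}

\bibitem[AENV]{AENV} M.~Aganagic, T.~Ekholm, L.~Ng and C.~Vafa, \emph{Topological strings, D-model, and knot contact homology}, Adv. Theor. Math. Phys. 18 (2014), arXiv:1304.5778.

\bibitem[AV]{AV} M.~Aganagic and C.~Vafa, \emph{Large $N$ duality, mirror symmetry, and a $Q$-deformed $A$-polynomial for knots}, arXiv:1204.4709.

\bibitem[Bo]{Bo} A.~Bondal, \emph{A symplectic groupoid of triangular bilinear forms and the braid group}, Izv. Math. 68 (2004).

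\bibitem[CCGLS]{CCGLS} D.~Cooper, M.~Culler, H.~Gillet, D.~Long and P.~Shalen, \emph{Plane curves associated to character varieties of $3$-manifolds}, Invent. Math. 118 (1994).

\bibitem[Co1]{Co1} C.~Cornwell, \emph{Knot contact homology and representations of knot groups}, J. Topol. 7 (2014), arXiv:1303.4943.

\bibitem[Co2]{Co2} C.~Cornwell, \emph{KCH representations, augmentations, and $A$-polynomials}, J. Symplectic Geom. 15 (2017), arXiv:1310.7526.

\bibitem[CH]{CH} C.~Cornwell and D.~Hemminger, \emph{Augmentation rank of satellites with braid pattern}, arXiv:1408.4110.

\bibitem[DE]{DE} L.~Diogo and T.~Ekholm, \emph{Augmentations, annuli, and Alexander polynomials}, arXiv:2005.09733.

\bibitem[EENS]{EENS} T.~Ekholm, J.~Etnyre, L.~Ng and M.~Sullivan, \emph{Knot contact homology}, Geom. Topol. 17 (2013), arXiv:1109.1542.

\bibitem[Ga]{Ga} H.~Gao, \emph{Simple sheaves for knot conormals}, arXiv preprint, 2018.

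\bibitem[HS]{HS} A.~Hock and S.~Shadrin, \emph{Augmentation curve for torus knots}, arXiv:2610.21585.

\bibitem[LR]{LR} C.~Leverson and D.~Rutherford, \emph{Satellite ruling polynomials, DGA representations, and the colored HOMFLY-PT polynomial}, arXiv:1802.10531.

\bibitem[NRZS]{NRZS} S.~Nawata, P.~Ramadevi, Zodinmawia and X.~Sun, \emph{Super-$A$-polynomials for twist knots}, arXiv:1209.1409.

\bibitem[Ng1]{Ng1} L.~Ng, \emph{Framed knot contact homology}, Duke Math. J. 141 (2008), arXiv:math/0407071.

\bibitem[Ng2]{Ng2} L.~Ng, \emph{A topological introduction to knot contact homology}, in Contact and Symplectic Topology, Bolyai Soc. Math. Stud. 26 (2014), arXiv:1210.4803.

\bibitem[NZ]{NZ} Y.~Ni and X.~Zhang, \emph{Detection of knots and a cabling formula for $A$-polynomials}, Algebr. Geom. Topol. 17 (2017), arXiv:1411.0353.

\end{thebibliography}

\end{document}
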